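# A one-sided scattering criterion for arbitrary pairs of weighted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu and Keller proved existence and completeness of the wave operators for two weighted graphs with comparable weights, under a summability condition involving both heat kernels. We remove comparability and show that only one of the two kernels is needed at each vertex and each edge. For comparable weights, the maximum of the two kernels can be replaced by the minimum, and on edges only the gradient of the kernel enters. The criterion is local in energy, with a sharp threshold, and extends to non-summable oscillating perturbations. The proof also removes the curvature assumption on the perturbed metric from a theorem of Güneysu and Thalmaier.

## 1. Setting and known results

Let $X$ be a countable set and $\mathcal E$ the set of its two-element subsets, each with a fixed orientation. For $e=\{x,y\}$ write $df(e)=f(x)-f(y)$. A *weighted graph* is a pair $b:\mathcal E\to[0,\infty)$, $m:X\to(0,\infty)$ with $\sum_{e\ni x}b(e)<\infty$ for every $x$. Local finiteness is not assumed.

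For a weighted graph $(b_k,m_k)$, let $\mathcal H_k=\ell^2(X,m_k)$, with norm $\|\cdot\|_k$, and put
$$Q_k(f,g)=\sum_{\mathcal E}b_k\,df\,\overline{dg},\qquad Q_k(f)=Q_k(f,f).$$
The form domain $\mathcal V_k\subset\mathcal H_k$ is the closure of $C_c(X)$ in the norm $\|f\|_{\mathcal V_k}^2=Q_k(f)+\|f\|_k^2$. Let $H_k\ge0$ be the associated operator, $E_k$ its spectral measure and $p^k_s(x,y)\ge 0$ its heat kernel with respect to $m_k$. For fixed $s>0$ put
$$p_k(x)=p^k_s(x,x),\qquad \bar p_k(\{x,y\})=p_k(x)+p_k(y),\qquad q_k(\{x,y\})=\bar p_k(\{x,y\})-2p^k_s(x,y).$$
There are two natural identifications of $\mathcal H_1$ with $\mathcal H_2$: the unitary map $Jf=(m_1/m_2)^{1/2}f$, and $If=f$, which is bounded if $m_2\le Cm_1$. We write $u\sim v$ if $C^{-1}u\le v\le Cu$ for some $C$.

**Theorem (Güneysu–Keller [GK]).** *Suppose that $b_1\sim b_2$, $m_1\sim m_2$, and that for some $s>0$ and both $k=1,2$*
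$$\sum_X|m_1-m_2|\,p_k+\sum_{\mathcal E}|b_1-b_2|\,\bar p_k<\infty.\tag{1}$$
*Then the wave operators $W_\pm(H_2,H_1,I)$ exist and are complete.*

In [GK] the coefficient is written $|(m_1/m_2)^{1/2}-(m_2/m_1)^{1/2}|\,m_k$, and likewise for $b$. Under comparability this is equivalent to (1).

To my knowledge this is still the best criterion of its kind for general weighted graphs. Güneysu [G] later showed that $I$ and $J$ give the same wave operators in such situations. The Riemannian counterparts, due to Hempel–Post–Weder [HPW] and Güneysu–Thalmaier [GT], likewise assume quasi-isometry and impose conditions on both geometries. For perturbations of periodic graphs, Mourre theory allows slower decay [PR]. Those results rely on periodicity and are not contained in ours.

## 2. New results

For $0<\lambda\le\infty$ let $\mathcal A_k=E_k([0,\lambda))\mathcal H_k^{\rm ac}$. We say that **$H_1\approx H_2$ below $\lambda$** if the following two statements hold.

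* **(W)** The limits $W_\pm f=\lim_{t\to\pm\infty}e^{itH_2}Je^{-itH_1}f$ exist for $f\in\mathcal A_1$ and define unitary maps $\mathcal A_1\to\mathcal A_2$.
* **(C)** $\varphi(H_2)J-J\varphi(H_1)$ is compact for every $\varphi\in C_c([0,\lambda))$.

The maps $J$ are unitary and compose with each other, so this is an equivalence relation. It implies that the absolutely continuous parts of $H_1,H_2$ in $[0,\lambda)$ are unitarily equivalent, and that the essential spectra agree there. If it holds for all finite $\lambda$, then by density it holds for $\lambda=\infty$. In that case (W) is the usual existence and completeness of the wave operators.

Write $k'=3-k$. A *splitting with constants* $\alpha,\beta\ge1$ is a pair of partitions $\mathcal E=\mathcal E_1\sqcup\mathcal E_2$ and $X=X_1\sqcup X_2$, with empty parts allowed, such that
$$b_k\le\alpha\, b_{k'}\ \text{ on }\mathcal E_k,\qquad m_{k'}\le\beta\, m_k\ \text{ on }X_k\qquad(k=1,2).\tag{2}$$
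Every pair of weighted graphs has a splitting with $\alpha=\beta=1$: take $\mathcal E_1=\{b_1\le b_2\}$ and $X_1=\{m_2\le m_1\}$.

Fix $\Lambda\in(0,\infty)$ and let $\mathcal L_k=\operatorname{Ran}E_k([0,\Lambda])$. Let $\theta_k(x)$ and $\gamma_k(e)$ be the squared norms of the functionals $f\mapsto f(x)$ and $f\mapsto df(e)$ on $\mathcal L_k$. For any orthonormal basis $(\psi_j)$ of $\mathcal L_k$,
$$\theta_k(x)=\sum_j|\psi_j(x)|^2,\qquad \gamma_k(e)=\sum_j|d\psi_j(e)|^2 .$$

The following side condition prevents a change of boundary conditions at infinity.

* **(D)** For each $k=1,2$, either $\inf m_k>0$, or there is $L\ge2$ such that, with $B=\{e\in\mathcal E_k:b_{k'}(e)>Lb_k(e)\}$,
$$\sum_{e=\{x,y\}\in B}|b_1(e)-b_2(e)|\,\big(\theta_k(x)+\theta_k(y)\big)<\infty .$$

It holds automatically if $b_1\sim b_2$.

**Theorem 1.** *Take two arbitrary weighted graphs over $X$ and a splitting with constants $\alpha,\beta$. Assume (D) and*
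$$\sum_{X_k}|m_1-m_2|\,\theta_k+\sum_{\mathcal E_k}|b_1-b_2|\,\gamma_k<\infty\qquad(k=1,2).\tag{3}$$
*Then $H_1\approx H_2$ below $\Lambda/(\alpha\beta)$. If $I$ is bounded, replacing $J$ by $I$ does not change the limits in (W).*

The next theorem is stronger, since it takes cancellations into account.

**Theorem 2.** *Theorem 1 remains true if (3) is replaced by the following two conditions for $k=1,2$. First,*
$$\sum_{X_k}(\sqrt{m_1}-\sqrt{m_2})^2\,\theta_k+\sum_{\mathcal E_k}(\sqrt{b_1}-\sqrt{b_2})^2\,\gamma_k<\infty.\tag{4}$$
*Second, the form*
$$t_k(f,g)=\sum_{\mathcal E_k}(b_{k'}-b_k)\,df\,\overline{dg}-\sum_{X_k}(m_{k'}-m_k)(H_kf)\,\bar g\qquad(f,g\in\mathcal L_k)$$
*is trace class, that is, it is the form of a trace class operator.*

The sums defining $t_k$ converge absolutely under (4); see Section 4, Step 2. In terms of heat kernels we obtain three statements, each of which contains the theorem of [GK].

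**Corollary 3.** *Each of the following conditions, for some $s>0$, implies $H_1\approx H_2$ below $\infty$. In (W), $J$ may be replaced by $I$ whenever $I$ is bounded.*

**(a)** *(No comparability.)*
$$\sum_X\big[(m_1-m_2)_+\,p_1+(m_2-m_1)_+\,p_2\big]+\sum_{\mathcal E}\big[(b_2-b_1)_+\,\bar p_1+(b_1-b_2)_+\,\bar p_2\big]<\infty .$$

**(b)** *(One heat kernel.) $b_1\le Cb_2$, $m_2\le Cm_1$, and (1) holds for $k=1$.*

**(c)** *(Minimum and gradient.) $b_1\sim b_2$, $m_1\sim m_2$, and*
$$\sum_X|m_1-m_2|\min(p_1,p_2)+\sum_{\mathcal E}|b_1-b_2|\min(q_1,q_2)<\infty .$$

Section 5 shows that the gain is strict even for comparable weights. It also shows that the threshold $\Lambda/(\alpha\beta)$ is optimal, and that (2), (D) and the trace condition cannot be omitted. Section 6 treats manifolds.

**Method.** We use Birman's local trace class method [Y, Ch. 6] and Hilbert–Schmidt factorizations as in [HPW, GK]. The main new step shows that the high-energy part, relative to $H_1$, of a low-energy state of $H_2$ is given by a Hilbert–Schmidt operator. This replaces all assumptions on the second heat kernel. Its proof solves a Sylvester equation, in the spirit of the Feshbach method and the Davis–Kahan theorem [DK]. Comparability is then removed by passing through a third graph.

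## 3. An abstract one-sided theorem

We use the following result ([P]; see [Y, §6.2]).

**Pearson's theorem.** *Let $H_k$ be self-adjoint in $\mathcal H_k$ and let $J_0:\mathcal H_1\to\mathcal H_2$ be bounded. If $H_2J_0-J_0H_1$, as a form on $\operatorname{Dom}H_1\times\operatorname{Dom}H_2$, is trace class, then $e^{itH_2}J_0e^{-itH_1}f$ converges as $t\to\pm\infty$ for every $f\in\mathcal H_1^{\rm ac}$.*

We abbreviate Hilbert–Schmidt to HS and use two elementary facts.

* If $\|Sf\|\le\|G_1f\|+\|G_2f\|$ for all $f$, with $G_1,G_2$ HS, then $S$ is HS.
* If a sesquilinear form satisfies $|a(f,g)|\le\|G_1f\|\,\|G_2g\|$, with $G_1,G_2$ HS, then it is trace class. Indeed, it is the form of $G_2^*UG_1$ for a contraction $U$.

In this section $(X,m_1)$ is any $\sigma$-finite measure space, $\alpha,\beta\geq 1$, and $m_2=\rho m_1$ with $0<\rho\le\beta$. The $Q_k$ are densely defined closed nonnegative forms in $\mathcal H_k=L^2(m_k)$, with domains $\mathcal V_k$ and operators $H_k$. Thus $\mathcal H_1\subset\mathcal H_2$ and $Jf=\rho^{-1/2}f$. Put $P=E_1([0,\Lambda])$ and $\mathcal L=\operatorname{Ran}P$, with the norm of $\mathcal H_1$. Our first assumption is:

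* **(A1)** $\mathcal L\subset\mathcal V_2\subset\mathcal V_1$, and $Q_1\le\alpha Q_2$ on $\mathcal V_2$.

For $f\in\mathcal L$ and $g\in\mathcal V_2$ define
$$v(f,g)=Q_2(f,g)-Q_1(f,g),\qquad w(f,g)=\langle f,g\rangle_2-\langle f,g\rangle_1,$$
$$t(f,g)=v(f,g)-w(H_1f,g)=Q_2(f,g)-\langle H_1f,g\rangle_2 .$$
The other assumptions are:

* **(A2)** There is an HS operator $G$ from $\mathcal L$ to some Hilbert space such that $\|(1-\sqrt\rho)f\|_1\le\|Gf\|$ and $|v(f,g)|\le\|Gf\|\,\|g\|_{\mathcal V_2}$ for $f\in\mathcal L$, $g\in\mathcal V_2$.
* **(A3)** The restriction of $t$ to $\mathcal L\times\mathcal L$ is trace class.

**Theorem 4.** *Under (A1)–(A3), $H_1\approx H_2$ below $\lambda=\Lambda/(\alpha\beta)$. Moreover, $(J-I)P$ is HS, and for $\mu<\lambda$ the map $g\mapsto J^*g-g$ is HS from $\operatorname{Ran}E_2([0,\mu])$ to $\mathcal H_1$.*

*Proof.* Convergence in any of the spaces in (A1) implies a.e. convergence of a subsequence. By the closed graph theorem, the inclusions in (A1) are therefore continuous. In particular, $P$ is bounded on $\mathcal V_2$.

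We have $|w(f,g)|\le(1+\sqrt\beta)\,\|(1-\sqrt\rho)f\|_1\,\|g\|_1$. Hence, for large $c$, the HS operator $\Gamma f=c\,(Gf,GH_1f)$ on $\mathcal L$ satisfies
$$|v(f,g)|,\ |w(f,g)|,\ |t(f,g)|\ \le\ \|\Gamma f\|\,\|g\|_{\mathcal V_2}\qquad(f\in\mathcal L,\ g\in\mathcal V_2).\tag{5}$$
Also $\|(J-I)f\|_2=\|(1-\sqrt\rho)f\|_1$, so $(J-I)P$ is HS.

Fix $0<\mu<\lambda$. Let $F=E_2([0,\mu])$, let $\mathcal F=\operatorname{Ran}F$ with the norm of $\mathcal H_2$, and let $A=H_2|_{\mathcal F}$. Then $\|A\|\le\mu$, and $\mathcal F$ embeds continuously in $\mathcal V_2$. In particular, $P:\mathcal F\to\mathcal L$ is bounded.

**Step 1. The map $Y:\mathcal F\to\mathcal V_2$, $Yg=g-Pg$, is HS.**

It takes values in the closed subspace $\mathcal N=\{u\in\mathcal V_2:Pu=0\}$. For $u\in\mathcal N$,
$$\|u\|_2^2\le\beta\|u\|_1^2\le\frac\beta\Lambda\,Q_1(u)\le\frac1\lambda\,Q_2(u).$$
So $\mathcal N$ is a Hilbert space with inner product $Q_2$, and its norm is equivalent to that of $\mathcal V_2$. The identity $Q_2(Ku,u')=\langle u,u'\rangle_2$ defines an operator $K$ on $\mathcal N$ with $0\le K\le1/\lambda$.

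If $h\in\mathcal L$ and $u\in\mathcal N$, then $\langle h,u\rangle_1=0$ and $Q_1(h,u)=\langle H_1h,u\rangle_1=0$. Thus $Q_2(h,u)=v(h,u)$ and $\langle h,u\rangle_2=w(h,u)$. For $g\in\mathcal F$ and $u\in\mathcal N$ this gives
$$Q_2(Yg,u)=\langle Ag,u\rangle_2-v(Pg,u)=\langle YAg,u\rangle_2+w(PAg,u)-v(Pg,u).$$
Put $Z=Y-KYA:\mathcal F\to\mathcal N$. By the last identity and (5),
$$\|Zg\|_{\mathcal N}\le C\big(\|\Gamma PAg\|+\|\Gamma Pg\|\big),$$
so $Z$ is HS. Since $\|K\|\,\|A\|\le\mu/\lambda<1$, iterating $Y=Z+KYA$ gives
$$Y=\sum_{n\ge0}K^nZA^n ,$$
and this series converges in HS norm.

This proves Step 1. Since $J^*g=\sqrt\rho\,g$, we have
$$\|J^*g-g\|_1\le\|GPg\|+(1+\sqrt\beta)\|Yg\|_1\qquad(g\in\mathcal F),$$
which proves the last assertion of the theorem. Furthermore $(1-P)J^*g=Yg+(1-P)(J^*g-g)$. Taking adjoints,
$$FJ(1-P)\ \text{ is compact}.\tag{6}$$

**Step 2. Proof of (C).**

Let $R_k=(H_k+1)^{-1}$. For $f\in\mathcal L$, the vector $u=R_2(H_1+1)f-f\in\mathcal V_2$ satisfies $\langle u,g\rangle_{\mathcal V_2}=-t(f,g)$ for all $g\in\mathcal V_2$. By (5), $\|u\|_{\mathcal V_2}\le\|\Gamma f\|$. Replacing $f$ by $R_1f$ shows that $(R_2I-IR_1)P$ is compact. Hence so is $(R_2J-JR_1)P$.

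Since $P$ commutes with $R_1$, telescoping shows that $(R_2^nJ-JR_1^n)P$ is compact for every $n$. By the Weierstrass theorem, $(\varphi(H_2)J-J\varphi(H_1))P$ is compact for every $\varphi\in C_c([0,\infty))$. If $\operatorname{supp}\varphi\subset[0,\mu]$, then
$$\big(\varphi(H_2)J-J\varphi(H_1)\big)(1-P)=\varphi(H_2)FJ(1-P),$$
which is compact by (6). As $\mu<\lambda$ was arbitrary, (C) follows.

**Step 3. Proof of (W).**

Let $J_0=FIP$. The operator $T=H_2J_0-J_0H_1$ is bounded and $T=FTP$. For $f\in\mathcal L$ and $g\in\mathcal F$,
$$\langle Tf,g\rangle_2=t(f,g)=t(f,Pg)+t(f,Yg).$$
The first term is trace class by (A3), and the second by (5) and Step 1. So Pearson's theorem applies to $J_0$ and, with $H_1,H_2$ interchanged, to $J_0^*$.

Let $\nu<\mu$, and choose a real continuous $\varphi$ on $[0,\infty)$ that equals $1$ on $[0,\nu]$ and is supported in $[0,\mu]$. By (C), (6) and the compactness of $(J-I)P$, both of the operators
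$$(J-J_0)\varphi(H_1)=(1-F)\big(J\varphi(H_1)-\varphi(H_2)J\big)+F(J-I)P\varphi(H_1),$$
$$\varphi(H_2)(J-J_0)=\varphi(H_2)\big(FJ(1-P)+F(J-I)P\big)$$
are compact. For $f\in\mathcal H_k^{\rm ac}$, $e^{-itH_k}f$ tends weakly to $0$. We may therefore replace $J_0,J_0^*$ by $J,J^*$ in Pearson's limits, for absolutely continuous vectors with spectral support in $[0,\nu]$.

Since $\nu<\mu<\lambda$ were arbitrary, $e^{itH_2}Je^{-itH_1}$ converges strongly on $\mathcal A_1$, and its inverse converges strongly on $\mathcal A_2$. The limits are isometric and intertwine the unitary groups, so they preserve spectral measures of vectors. They therefore map $\mathcal A_1$ and $\mathcal A_2$ into each other, and they are mutually inverse. ∎

## 4. Proofs of the graph results

### Proof of Theorem 2

Define a third weighted graph by
$$b_0=b_{k'}\ \text{ on }\mathcal E_k,\qquad m_0=m_{k'}\ \text{ on }X_k\qquad(k=1,2).$$
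It is a weighted graph because $b_0\le b_1+b_2$.

Fix $k\in\{1,2\}$. The weights $(b_0,m_0)$ agree with $(b_k,m_k)$ outside $\mathcal E_k$ and $X_k$. By (2),
$$b_k\le\alpha b_0,\qquad m_0\le\beta m_k\qquad\text{everywhere}.$$
We verify (A1)–(A3) with the pair $(H_k,H_0)$ in place of $(H_1,H_2)$. Write $P=E_k([0,\Lambda])$.

**Step 1. $\mathcal V_0\subset\mathcal V_k$.** We claim that
$$\|f\|_k^2\le C\big(Q_k(f)+\|f\|_0^2\big)\qquad(f\in C_c(X)).\tag{7}$$
Otherwise there are $f_n$ with $\|f_n\|_k=1$, $Q_k(f_n)\to0$ and $\|f_n\|_0\to0$. Then $\|(1-P)f_n\|_k^2\le Q_k(f_n)/\Lambda\to0$. Since $m_0\le\beta m_k$, it follows that $\|Pf_n\|_k\to1$ and $\|Pf_n\|_0\to0$. In particular $Pf_n\to0$ pointwise. But $|Pf_n|^2\le\theta_k$, so the triangle inequality, (4) and dominated convergence give
$$\big(\|Pf_n\|_k-\|Pf_n\|_0\big)^2\le\sum_{X_k}(\sqrt{m_1}-\sqrt{m_2})^2|Pf_n|^2\to0 .$$
This contradiction proves (7).

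By (7) and $b_k\le\alpha b_0$, a sequence in $C_c(X)$ that converges in $\mathcal V_0$ also converges in $\mathcal V_k$, with the same pointwise limit. So $\mathcal V_0\subset\mathcal V_k$, and $Q_k\le\alpha Q_0$ on $\mathcal V_0$.

**Step 2. $\mathcal L_k\subset\mathcal V_0$.** The space $\mathcal L_k$ is invariant under complex conjugation, so it suffices to treat real $f\in\mathcal L_k$. We have $f\in\mathcal H_0$, and by (4)
$$\Big(\sum_{\mathcal E}b_0|df|^2\Big)^{1/2}\le Q_k(f)^{1/2}+\|f\|_k\Big(\sum_{\mathcal E_k}(\sqrt{b_1}-\sqrt{b_2})^2\gamma_k\Big)^{1/2}<\infty .$$
This also shows that the sums defining $t_k$ converge absolutely.

It suffices to find $f_n\in C_c(X)$ with $|f_n|\le|f|$, $f_n\to f$ pointwise and $\sup_nQ_0(f_n)<\infty$. Such a sequence converges to $f$ in $\mathcal H_0$ and has a weakly convergent subsequence in $\mathcal V_0$, so $f\in\mathcal V_0$.

If $\inf m_k>0$, take $f_n=\operatorname{sgn}(f)\,(|f|-1/n)_+$. This function has finite support, and $|df_n|\le|df|$.

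In the other case of (D), choose real $\phi_n\in C_c(X)$ converging to $f$ in $\mathcal V_k$, and put
$$f_n=\max\big(-|f|,\min(\phi_n,|f|)\big).$$
Then $f_n\in C_c(X)$ and $|df_n|\le\max(|d\phi_n|,|df|)$. Off $B$ we have $b_0\le Lb_k$, and on $B$ we have $b_0\le2|b_1-b_2|$. Hence
$$Q_0(f_n)\le L\big(Q_k(\phi_n)+Q_k(f)\big)+4\|f\|_k^2\sum_{e=\{x,y\}\in B}|b_1(e)-b_2(e)|\big(\theta_k(x)+\theta_k(y)\big),$$
which is bounded in $n$. This completes the proof of (A1).

**Step 3. (A2) and (A3).** Define $G:\mathcal L_k\to\ell^2(X)\oplus\ell^2(\mathcal E)$ by
$$Gf=(1+\sqrt\alpha)\big((\sqrt{m_0}-\sqrt{m_k})f,\ (\sqrt{b_0}-\sqrt{b_k})\,df\big).$$
Its squared HS norm is $(1+\sqrt\alpha)^2$ times the left side of (4). The first inequality in (A2) is immediate. The second follows from Cauchy–Schwarz and
$$|b_0-b_k|\le(1+\sqrt\alpha)\,|\sqrt{b_0}-\sqrt{b_k}|\,\sqrt{b_0}.$$
The form in (A3) is exactly $t_k$.

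**Step 4. Conclusion.** Theorem 4 gives $H_1\approx H_0$ and $H_2\approx H_0$ below $\lambda=\Lambda/(\alpha\beta)$. Hence $H_1\approx H_2$ below $\lambda$.

Suppose now that $m_2\le Cm_1$, and write $I_{ij},J_{ij}$ for the identifications $\mathcal H_i\to\mathcal H_j$. Both $I_{10}$ and $I_{02}$ are bounded, the latter because $m_0(x)\in\{m_1(x),m_2(x)\}$. Let $\varphi\in C_c([0,\lambda))$. By (C) and the last sentence of Theorem 4, modulo compact operators,
$$I\varphi(H_1)\equiv I_{02}J_{10}\varphi(H_1)\equiv I_{02}\varphi(H_0)J_{10}\equiv J_{02}\varphi(H_0)J_{10}\equiv J\varphi(H_1).$$
Thus $(I-J)e^{-itH_1}f\to0$ for a dense set of $f\in\mathcal A_1$, and hence for all $f\in\mathcal A_1$. ∎

### Proof of Theorem 1

Since $(\sqrt a-\sqrt b)^2\le|a-b|$, condition (3) implies (4). Each summand of $t_k$ is a form of rank at most one. Its trace norm is at most $|b_1-b_2|\gamma_k$ for an edge term and at most $\Lambda|m_1-m_2|\theta_k$ for a vertex term. By (3), $t_k$ is trace class, and Theorem 2 applies. ∎

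### Proof of Corollary 3

Evaluation at $x$ is represented in $\mathcal H_k$ by $\eta_x=1_{\{x\}}/m_k(x)$. Apply the inequality $E_k([0,\Lambda])\le e^{s\Lambda}e^{-sH_k}$ to $\eta_x$ and to $\eta_x-\eta_y$. This gives
$$\theta_k\le e^{s\Lambda}p_k,\qquad \gamma_k\le e^{s\Lambda}q_k\le e^{s\Lambda}\bar p_k .$$
Use the following splittings:

* in (a), $\mathcal E_1=\{b_1\le b_2\}$ and $X_1=\{m_2\le m_1\}$;
* in (b), $\mathcal E_1=\mathcal E$ and $X_1=X$;
* in (c), $\mathcal E_1=\{q_1\le q_2\}$ and $X_1=\{p_1\le p_2\}$.

In each case (3) and (D) hold for every $\Lambda$, and $\alpha,\beta$ do not depend on $\Lambda$. Let $\Lambda\to\infty$. ∎

## 5. Strictness and sharpness

### 5.1 The size of the gain

Let $X=\mathbb N_0$, $m_1=1$ and $b_1(\{n-1,n\})=n$, with no other edges. Then
$$H_1f(n)=(2n+1)f(n)-(n+1)f(n+1)-nf(n-1).$$
This is the Jacobi matrix of the Laguerre polynomials $L_n$, and it is essentially self-adjoint by Carleman's criterion. The map $1_{\{n\}}\mapsto L_n$ turns $H_1$ into multiplication by $\xi$ in $L^2((0,\infty),e^{-\xi}d\xi)$. So its spectrum is $[0,\infty)$ and is purely absolutely continuous.

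We use the identity $L_{n-1}-L_n=(\xi/n)L^{(1)}_{n-1}$ and two classical estimates [Sz, Theorems 7.6.4 and 8.22.1]:
$$|L_n^{(j)}(\xi)|\le C_\Lambda\,\xi^{-j/2-1/4}\,n^{j/2-1/4}\qquad(0<\xi\le\Lambda,\ j=0,1),$$
$$L_n(\xi)=\pi^{-1/2}e^{\xi/2}(n\xi)^{-1/4}\cos(2\sqrt{n\xi}-\pi/4)+O(n^{-3/4})\qquad(1\le\xi\le2).$$
Integrating the squares gives, for all $\Lambda,s>0$ and large $n$,
$$\theta_1(n)=O(n^{-1/2}),\qquad\gamma_1(\{n-1,n\})=O(n^{-3/2}),\qquad p_1(n)\ge c_s\,n^{-1/2}.$$

Now take $m_2=1$ and $b_2(\{n-1,n\})=n+\tfrac12\varepsilon_nn^a$, with $\varepsilon_n=\pm1$ and $a\le1$. Then $b_1\sim b_2$. With $\mathcal E_1=\mathcal E$ and $X_1=X$, the criteria compare as follows.

| Criterion | Range |
|---|---|
| Güneysu–Keller | requires $a<-1/2$ |
| Theorem 1, arbitrary signs | applies for $a<1/2$ |
| Theorem 2, $\varepsilon_n=(-1)^n$ | applies for $a<3/4$ |

The first two rows follow directly from the bounds above. For the third, the sum in (4) is at most $C\sum n^{2a-5/2}<\infty$. To check the trace condition, put $j_n(f)=n(f(n)-f(n-1))$, so that
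$$t_1(f,g)=\tfrac12\sum_n(-1)^nn^{a-2}j_n(f)\overline{j_n(g)}.$$
On $\mathcal L_1$ we have $\|j_n\|=O(n^{1/4})$. Since $j_n(f)-j_{n+1}(f)=H_1f(n)$, we also have $\|j_n-j_{n+1}\|=O(n^{-1/4})$. The sum of two consecutive terms therefore has trace norm $O(n^{a-2})$, which is summable.

Theorem 1 also allows non-comparable changes of this graph. One may add all edges $\{n,n+2\}$, $n\geq1$, with weights $n^a$, $a<1/2$. At the same time one may replace $m_1$ on the cubes $n=j^3$ by arbitrary numbers in $(0,1]$.

### 5.2 The threshold is optimal

Take the 3-regular tree with standard weights. Its spectrum is $[3-2\sqrt2,\,3+2\sqrt2]$ and is purely absolutely continuous. For $\Lambda=3-2\sqrt2$ we have $\mathcal L_1=\{0\}$, so (3) and (D) hold trivially with $\mathcal E_1=\mathcal E$ and $X_1=X$.

If $\alpha\beta>1$, take $b_2=b_1/\alpha$ and $m_2=\beta m_1$, so that $H_2=H_1/(\alpha\beta)$. If $\alpha=\beta=1$, take $b_2=2b_1$ and $m_2=m_1$. In both cases the absolutely continuous spectra differ immediately above $\Lambda/(\alpha\beta)$.

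### 5.3 Condition (2) cannot be omitted

Let $X=\mathbb N_0$, $m_1=m_2=1$, $b_1(\{n,n+1\})=1$ and $b_2(\{n,n+1\})=2^n$. Then $\sigma_{\rm ac}(H_1)=[0,4]$. By Cauchy–Schwarz, $|f(n)|^2\le2^{1-n}Q_2(f)$ on $\mathcal V_2$, so $H_2$ has discrete spectrum. Nevertheless, with $\mathcal E_2=\mathcal E$, conditions (D) and (3) hold for every $\Lambda$, because
$$\sum_{\mathcal E} b_2\gamma_2=\operatorname{tr}\big(H_2E_2([0,\Lambda])\big)<\infty.$$

### 5.4 Condition (D) cannot be omitted

Let $X=\mathbb Z\times\mathbb N_0$. Both graphs have vertex weights $m(j,0)=1$ and $m(j,n)=2^{-|j|}4^{-n}$ for $n\ge1$. Both give weight $1$ to the edges $\{(j,0),(j+1,0)\}$. On $e_{j,n}=\{(j,n-1),(j,n)\}$ put $b_1=1$ and $b_2=2^n$.

Linear cutoffs show that the indicator $\chi_{j,n}$ of $\{(j,l):l\ge n\}$ lies in $\mathcal V_1$. For $f\in\mathcal L_1$ and $n\geq 1$,
$$|df(e_{j,n})|=|Q_1(f,\chi_{j,n})|\le\Lambda\|f\|_1\|\chi_{j,n}\|_1 .$$
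Hence $\gamma_1(e_{j,n})\le\frac43\Lambda^22^{-|j|}4^{-n}$. So (2) and (3) hold for every $\Lambda$, with $\mathcal E_1=\mathcal E$ and $\alpha=\beta=1$.

The functions $u_N=\sum_{j=1}^N\chi_{j,0}$ satisfy $Q_1(u_N)=2$ and $\|u_N\|_1^2\ge N$, and after normalization they tend weakly to $0$. Thus $0\in\sigma_{\rm ess}(H_1)$.

On the other hand, $|f(j,n)|^2\le\sum_{l\geq1}2^l|df(e_{j,l})|^2$ for $f\in C_c(X)$, and $m(\{j\}\times\mathbb N_0)\le4/3$. Hence $H_2\ge3/4$, and (C) fails.

### 5.5 No $L^p$ condition with $p>1$ suffices

**Proposition 5.** *There are graphs with $m_1=m_2=1$, $b_1\sim b_2$ and bounded Laplacians such that*
$$\sum_{\{b_1>0\}}|b_2/b_1-1|^p\,b_1<\infty\quad\text{for every }p>1,$$
*but $\sigma_{\rm ac}(H_1)\ne\sigma_{\rm ac}(H_2)$.*

Here $\gamma_k\le2$. So the first power of the relative distortion in (3) cannot be replaced by any higher power. Taking $p=2$ shows that the trace condition in Theorem 2 cannot be omitted.

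*Proof.* We realize the Weyl–von Neumann–Kuroda phenomenon on a graph. Let $\mathcal D$ be the set of dyadic subintervals of $[0,1)$. The Haar functions $(h_S)_{S\in\mathcal D}$ form an orthonormal basis of the mean-zero subspace of $L^2(0,1)$. Let $M$ be the compression of multiplication by $\xi$ to this subspace. Since $M\oplus0$ is a finite rank perturbation of that multiplication operator, $\sigma_{\rm ac}(M)=[0,1]$.

Let $a_{ST}=\int\xi\, h_Sh_T\,d\xi$. For $T\subsetneq S$ put $\omega_{ST}=\omega_{TS}=(|T|/|S|)^{3/2}$, and put $\omega_{ST}=0$ for equal or disjoint intervals. Direct integration gives $|a_{ST}|=\frac14|S|\,\omega_{ST}$ for $T\subsetneq S$, and $a_{ST}=0$ for disjoint intervals. Moreover,
$$\omega_S:=\sum_T\omega_{ST}\le\sum_{l\ge1}\big(2^{-l/2}+2^{-3l/2}\big)<3 .$$

On $X=\mathcal D\times\{\pm1\}$ define, for $k=1,2$,
$$b_k(\{(S,\sigma),(T,\tau)\})=\tfrac12\big(\omega_{ST}-(k-1)\sigma\tau\, a_{ST}\big)\qquad(S\ne T),$$
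$$b_k(\{(S,1),(S,-1)\})=\tfrac12(10+a_{SS}-\omega_S).$$
Then $|b_2/b_1-1|=|S|/4$ on edges with $T\subsetneq S$, and the weights agree elsewhere. So $b_1\sim b_2$, and the sum in the statement is at most $C\sum_S|S|^p<\infty$.

Both Laplacians preserve parity in $\sigma$. On even functions both act as the Laplacian with edge weights $\omega_{ST}$, which has norm at most $6$. On odd functions $f(S,\sigma)=\sigma g(S)$, the operator $H_k$ acts by
$$g\longmapsto\Big((10+a_{SS})g(S)+(k-1)\sum_{T\ne S}a_{ST}\,g(T)\Big)_{S\in\mathcal D}.$$
This is diagonal for $k=1$ and equals $10+M$ for $k=2$. So $[10,11]$ is contained in $\sigma_{\rm ac}(H_2)$ and is disjoint from $\sigma_{\rm ac}(H_1)$. ∎

## 6. Riemannian manifolds

Let $(M,g_1)$ be a smooth Riemannian manifold with volume measure $\mu_1$ and minimal heat kernel $p_s$. Let $g_2$ be a measurable metric with $C^{-1}g_1\le g_2\le Cg_1$. Let $H_k$ be the operator of the Dirichlet integral of $g_k$ on $W_0^{1,2}(M)$. Put
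$$\delta=|g_2-g_1|_{g_1},\qquad\kappa_s(x)=\int\big(p_s(x,y)^2+|d_xp_s(x,y)|^2\big)\,d\mu_1(y).$$

**Theorem 6.** *If $\int\delta\,\kappa_s\,d\mu_1<\infty$ for some $s>0$, then $H_1\approx H_2$ below $\infty$, and $I$ and $J$ give the same wave operators. In particular, this holds if $g_1$ is complete with Ricci curvature bounded below and*
$$\int\frac{\delta(x)}{\mu_1(B_{g_1}(x,1))}\,d\mu_1(x)<\infty .$$

Güneysu and Thalmaier [GT] proved existence and completeness under this last integral condition, assuming in addition that $g_2$ is smooth with Ricci curvature bounded below. Their deviation function is comparable to $\delta$.

*Proof.* Fix $\Lambda$. Quasi-isometry gives $\mathcal V_1=\mathcal V_2$ and (A1), with $\alpha,\beta$ independent of $\Lambda$. It also gives
$$(1-\sqrt\rho)^2\le|1-\rho|\le c\,\delta,\qquad|v(f,g)|\le c\int\delta\,|df|\,|dg|\,d\mu_1 .$$
Put $Gf=c'\delta^{1/2}(f,df)$. The operator $Ge^{-sH_1}$ has squared HS norm $c'^2\int\delta\kappa_s\,d\mu_1$. Since $e^{sH_1}$ is bounded on $\mathcal L$, the restriction $G|_{\mathcal L}$ is HS.

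As $\delta$ is bounded, (A2) holds for large $c'$. For large $c'$ we also have $|t(f,g)|\le(\|Gf\|+\|GH_1f\|)\|Gg\|$ on $\mathcal L\times\mathcal L$, which gives (A3). Apply Theorem 4 and let $\Lambda\to\infty$. The compactness of $(J-I)P$ shows that $I$ and $J$ give the same limits.

If $g_1$ is complete with Ricci curvature bounded below, the gradient estimate and the Li–Yau bound stated in [GT, §2] give
$$\kappa_1(x)\le C\sup_yp_1(x,y)\le \frac{C'}{\mu_1(B_{g_1}(x,1))}.$$
This proves the second assertion. ∎
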